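\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{void}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\an}{\mathrm{an}}

\begin{document}

\title{Tamm's Theorem in Polynomially Bounded O-minimal Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Tamm's Theorem holds, with parameters, in every structure generated by a generalised quasianalytic class: for every definable family of functions there is an integer $N$ such that a member of the family which is $C^N$ near a point is $C^\infty$ near that point. In the structures generated by convergent generalised power series and by non-resonant Dulac maps, such a function is even analytic. On the other hand, we show that polynomial boundedness and analytic cell decomposition do not imply Tamm's Theorem. We construct an o-minimal structure with both properties in which the set of smooth points of some definable function of two variables is not definable.
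\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification} 03C64, 32B20 (primary), 26E10, 30D60 (secondary).

\section{Introduction}

Tamm's Theorem \cite{tamm} asserts that for every globally subanalytic function $f$ there is an integer $N$ such that $f$ is analytic near every point near which it is $C^N$ (see also \cite[Section 7]{bm}). Since being $C^N$ is a first-order condition, it follows that the analytic points of a subanalytic function, and the regular points of a subanalytic set, form subanalytic sets. Van den Dries and Miller \cite{dm} proved a version with parameters in the structure $\R_{\an}^{\R}$, obtained by adding the real power functions. Kaiser and Opris \cite{ko,opris} extended it to certain functions built with logarithms and with exponentials of locally bounded functions. Nowak \cite{nowak} proved that singular loci are definable in the structures generated by a quasianalytic class of $C^\infty$ functions.

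Here we ask which o-minimal expansions of the real field satisfy Tamm's Theorem. There are two known obstructions. If the structure is not polynomially bounded, then it defines the exponential function \cite{miller94}, and the family $y\mapsto|y|^x$ is a counterexample. If it does not have $C^\infty$ cell decomposition, as in the example of Le Gal and Rolin \cite{lgr}, then the theorem fails because every definable function is generically $C^N$. We show that the theorem can fail even when both obstructions are absent. We also show that it holds in every structure generated by a \emph{generalised quasianalytic class} (see Section \ref{sec:setting}).

\medskip

The following structures are of this last kind (see \cite{rs}).

\smallskip\noindent
a) The structure $\R_{\an^*}$ of \cite{ds98}, generated by the convergent series with real exponents. It properly expands $\R_{\an}^{\R}$ and defines, for instance, the function $\zeta(-\log x)$ for small $x>0$.

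\smallskip\noindent
b) The structure $\R_{\cQ}$ of \cite{krs}, which defines the Dulac maps at non-resonant hyperbolic singularities of planar analytic vector fields. Their expansions have irrational exponents and are in general divergent.

\smallskip\noindent
c) The structure $\R_{\mathcal G}$ of \cite{ds00}, generated by multisummable series, and its analogue $\R_{\mathcal G^*}$ with real exponents \cite{rss24}.

\smallskip\noindent
d) The structures generated by a quasianalytic Denjoy-Carleman class \cite{rsw}, and those generated by the quasianalytic solutions of singular differential equations considered in \cite{rss07}.

\medskip

The property under study is the following. Definability is always understood with real parameters.

\begin{defn}
An o-minimal expansion of the real field has the \emph{Tamm property} if for every definable function $f:X\to\R$, with $X\subseteq\R^m\times\R^n$, there is $N\in\N$ such that the following holds for all $(x,y)\in X$: if $f(x,\cdot)$ is defined and $C^N$ on a neighbourhood of $y$, then it is $C^\infty$ on a neighbourhood of $y$. It has the \emph{analytic Tamm property} if the same holds with ``analytic'' in place of ``$C^\infty$''.
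\end{defn}

\begin{mainthm}
\emph{(A)} For every generalised quasianalytic class $\cC$, the structure $\R_\cC$ has the Tamm property. The structures $\R_{\an^*}$ and $\R_\cQ$ have the analytic Tamm property.

\smallskip\noindent
\emph{(B)} There is a function $f:(-2,2)^2\to\R$ such that:
\begin{enumerate}
\item the structure $(\R_{\an},f)$ is o-minimal, is polynomially bounded and has analytic cell decomposition;
\item $f$ is analytic except at the origin and at the points $p_n=(1/n,0)$, $n\geq1$;
\item $f$ is $C^n$ on a neighbourhood of $p_n$, but is not $C^{n+1}$ on any neighbourhood of $p_n$.
\end{enumerate}
\end{mainthm}

Part (A) implies that in $\R_\cC$ the $C^\infty$ points of the members of a definable family of functions, or of sets, form a definable family (see Remark \ref{rem:sets}). In part (B), the set of points where $f$ is not $C^\infty$, or equivalently not analytic, is countably infinite, so it is not definable.

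\medskip

Let us describe the proofs. The classical argument restricts the function to lines, uses Noetherianity to stabilise the conditions on its Gateaux differentials, and then passes from lines to neighbourhoods by means of convergence. In our setting the rings are not Noetherian and the series may diverge. We replace lines by the images of segments under finitely many parametrisations of the graph. Along these curves, quasianalyticity carries a Taylor estimate from an open set of parameters to a whole cell, and the cells do not depend on the order of the estimate. This gives a statement about Taylor expansions at a single point (Theorem \ref{thm:pointwise}), from which (A) follows.

The function in (B) is a series of rational functions with generic coefficients. As in \cite{lgr}, its germ at zero is $C^k$ for every $k$ without being $C^\infty$, and the main task is to show that it generates quasianalytic algebras. In \cite{lgr} the function is piecewise polynomial away from zero, and the algebras are generated over the polynomials. Here they contain all analytic germs. We prove quasianalyticity by a Baire argument, based on a unique continuation property of the partial sums. Baire arguments were used for a different genericity condition in \cite{legal}. The passage from quasianalyticity to o-minimality follows the method of \cite{ds98,rsw,lgr}, with the \emph{simple sets} of Gu\'enet \cite{guenet1,guenet2}.

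We use freely the basic theory of o-minimal structures \cite{dries}: cell decomposition, dimension, definable choice and curve selection.

\section{Generalised quasianalytic classes}\label{sec:setting}

We recall what we need from \cite{rs}.

Let $X=(X_1,\ldots,X_m)$ and $Y=(Y_1,\ldots,Y_n)$. We write $\R[[X^*,Y]]$ for the algebra of formal series whose support lies in a product $S_1\times\dots\times S_m\times\N^n$, where the $S_i\subseteq[0,\infty)$ are well ordered. The total degrees of the monomials of such a series form a well ordered set, and each degree is attained by finitely many monomials \cite[Section 4]{ds98}.

\begin{void}\label{axioms}
A \emph{generalised quasianalytic class} $\cC$ is a collection of algebras $\cC_{m,n,r}$ of continuous functions on the boxes
\[
[0,r_1)\times\dots\times[0,r_m)\times(-r_{m+1},r_{m+1})\times\dots\times(-r_{m+n},r_{m+n})
\]
which satisfies the axioms of \cite{rs}. The first $m$ variables are called \emph{generalised} and the others \emph{standard}. The algebra $\cC_{m,n}$ of germs at zero comes with an injective $\R$-algebra morphism $\cT:\cC_{m,n}\to\R[[X^*,Y]]$. The exponents which occur form a set $\Ex$, which is either $\N$ or the set of nonnegative elements of a subfield of $\R$. We use the following axioms.
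\begin{enumerate}
\item[(C1)] Every function in $\cC$ extends to a function in $\cC$ on a larger box. Its germ at any point $a$ of its domain is the translate of a germ in $\cC$, in which only the generalised variables that vanish at $a$ remain generalised.
\item[(C2)] The germs include the coordinates and the monomials $x_i^\alpha$, $\alpha\in\Ex$. They are closed under adding and permuting variables, setting a variable equal to zero, ramifications, blow-up charts and composition in the standard variables. The morphism $\cT$ commutes with these operations.
\item[(C3)] If a monomial with exponents in $\Ex$ divides $\cT(G)$ in $\R[[X^*,Y]]$, then it divides $G$ in $\cC_{m,n}$.
\item[(C4)] The germs are closed under taking implicit functions with respect to the standard variables.
\end{enumerate}
\end{void}

\begin{void}\label{consequences}
The axioms have the following consequences (see \cite{rs}).
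\begin{enumerate}
\item[(a)] The germs are closed under differentiation with respect to the standard variables, and on $\cC_{0,n}$ the morphism $\cT$ is the Taylor expansion.
\item[(b)] The constant term of $\cT(G)$ is $G(0)$. If $G(0)>0$ and $\alpha\in\Ex\setminus\{0\}$, then $G^{1/\alpha}$ is a germ in $\cC$.
\item[(c)] Let $G\in\cC_{m,n}$ and $\alpha_i\in\Ex\setminus\{0\}$. Let $u_i,\eta_j\in\cC_{1,e}$, with generalised variable $t$, satisfy $u_i(0)>0$ and $\eta_j(0)=0$. Then
\[
G(t^{\alpha_1}u_1,\ldots,t^{\alpha_m}u_m,\eta_1,\ldots,\eta_n)\in\cC_{1,e},
\]
and $\cT$ commutes with this substitution.
\end{enumerate}
For (c), one uses ramifications, blow-up charts and restrictions to replace $x_i$ by $t^{\alpha_i}(u_i(0)+y_i')$, where $y_i'$ is a new standard variable, and then composes in the standard variables.
\end{void}

A function on an open set $W\subseteq\R^e$ is \emph{$\cC$-analytic} if its germ at every point is the translate of an element of $\cC_{0,e}$. By (a), such a function is $C^\infty$. If $W$ is connected and the function vanishes on a nonempty open set, then it vanishes identically, because $\cT$ is injective.

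A \emph{chart} is a map $\varphi$ on a box $Q=(0,r_1)\times\dots\times(0,r_e)$ whose components belong to $\cC_{e,0,r}$. By (C1) it extends to $\overline Q$. Let $\R_\cC$ be the expansion of the real field by the functions in $\cC$. The next statement combines Theorem A of \cite{rs} with the parametrisation of definable sets proved there.

\begin{thm}[Rolin and Servi]\label{thm:rs}
The structure $\R_\cC$ is o-minimal and polynomially bounded. Every bounded definable set is a finite union of images $\varphi(Q)$ of charts.
\end{thm}

\section{Strategy of proof of the Main Theorem}

Part (A) rests on a statement about a single point.

\begin{defn}
A function $g$, defined near $a\in\R^n$, has an \emph{expansion of order $k$} at $a$ if there is a polynomial $P_k$ of degree at most $k$ such that $P_k(0)=g(a)$ and $g(a+h)=P_k(h)+o(|h|^k)$. The polynomial $P_k$ is unique, and its truncations are the expansions of lower order.
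\end{defn}

\begin{thm}\label{thm:pointwise}
Let $B$ be the open unit ball of $\R^n$ and let $g:A\times B\to\R$ be definable in $\R_\cC$. There is $N\in\N$ such that, for every $p\in A$, if $g(p,\cdot)$ has an expansion of order $N$ at $0$, then it has an expansion of every order at $0$.
\end{thm}

The next lemma lets us pass from points to neighbourhoods.

\begin{lem}\label{lem:smooth}
Let $g$ be a function on an open set $\Omega\subseteq\R^n$, definable in a polynomially bounded o-minimal structure. If $g$ has an expansion of every order at every point of $\Omega$, then $g$ is $C^\infty$.
\end{lem}

\begin{proof}
The function $g$ is differentiable. By induction, it suffices to show that each $\partial_ig$ again has an expansion of every order at every point. We may assume that the point is $0$. Let $P_l$ be the expansion of order $l$ of $g$ at $0$, and fix $k$. We have $\partial_ig(0)=\partial_iP_{k+1}(0)$, and we claim that $\partial_ig-\partial_iP_{k+1}=o(|h|^k)$.

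If not, curve selection gives $\delta>0$ and a definable curve $\gamma$, with $|\gamma(s)|=s$, such that
\begin{equation}\label{eq:badcurve}
|(\partial_ig-\partial_iP_{k+1})(\gamma(s))|\geq\delta s^k
\end{equation}
for small $s>0$. Write $D_\tau g(h)=(g(h+\tau e_i)-g(h))/\tau$. There is a definable function $\theta(s)>0$ such that $|D_\tau g(\gamma(s))-\partial_ig(\gamma(s))|\leq s^{k+1}$ whenever $0<\tau<\theta(s)$. By polynomial boundedness, there is an integer $M\geq k+1$ with $s^M<\theta(s)$ for small $s$.

Take $\tau=s^M$ and $l=M+k+1$. The function $g-P_l$ is $o(s^l)$ both at $\gamma(s)$ and at $\gamma(s)+\tau e_i$. Hence, at the point $\gamma(s)$, any two consecutive terms of the list
\[
\partial_ig,\quad D_\tau g,\quad D_\tau P_l,\quad\partial_iP_l,\quad\partial_iP_{k+1}
\]
differ by $O(s^{k+1})$. This contradicts \eqref{eq:badcurve}.
\end{proof}

We now introduce the functions used for part (B).

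\begin{void}\label{functions}
For $n\geq1$, let
\[
g_n(x,y)=\frac{y^{n+3}}{(x-1/n)^2+y^2},\qquad g_n(p_n)=0.
\]
This function is analytic outside $p_n$, and is homogeneous of degree $n+1$ in $(x-1/n,y)$. Hence it is $C^n$, and its derivatives of order at most $n$ vanish on the $x$-axis. It is not $C^{n+1}$ near $p_n$, because it is not a polynomial.

Let $E=\prod_{n\geq1}[0,1/n!]$, with the product topology. For $\varepsilon\in E$, put
\[
f_\varepsilon=\sum_{n\geq1}\varepsilon_ng_n.
\]
Given $k\geq1$ and a compact set, there is $C$ such that the $C^k$ norm of $g_n$ on this set is at most $C^n$ for all $n\geq k$. So $\sum_{n\geq k}\varepsilon_ng_n$ is $C^k$ on $\R^2$. Its derivatives of order at most $k$ are continuous in $(\varepsilon,x,y)$ and vanish on the $x$-axis.

Now let $a\neq0$. The functions $g_n$ with $p_n\neq a$ extend holomorphically to a common complex neighbourhood of $a$, where they are bounded by $C^n$ for some $C$. Therefore $f_\varepsilon$ is analytic outside $\{0,p_1,p_2,\ldots\}$, and $f_\varepsilon-\varepsilon_ng_n$ is analytic near $p_n$.
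\end{void}

A germ at $0\in\R^d$ is \emph{weakly smooth} if it has a $C^k$ representative for every $k$. Such a germ has a Taylor series. We write $j^1g$ for the affine part of this series.

\begin{defn}\label{def:A}
Let $\cA^\varepsilon=(\cA^\varepsilon_d)_{d\in\N}$ be the smallest collection of weakly smooth germs which contains all analytic germs and the germ of $f_\varepsilon$, and is closed under the following operations:
\begin{enumerate}
\item[(O1)] $(g,\varphi_1,\ldots,\varphi_e)\mapsto g\circ(\varphi-\varphi(0))$, where $\varphi=(\varphi_1,\ldots,\varphi_e)$;
\item[(O2)] $g\mapsto\partial_ig$;
\item[(O3)] $g\mapsto\int_0^1\partial_1g(sz_1,z_2,\ldots,z_d)\,ds$;
\item[(O4)] $g\mapsto h$, where $h$ is the germ in the variables $z'=(z_1,\ldots,z_{d-1})$ defined by $h(0)=0$ and $h(z')=(g-j^1g)(z',h(z'))$.
\end{enumerate}
We say that $\cA^\varepsilon$ is \emph{quasianalytic} if every germ in $\cA^\varepsilon$ with zero Taylor series is zero.
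\end{defn}

The operations are written so that they apply to all germs, with no side conditions. Since all analytic germs are present, (O1) makes each $\cA_d^\varepsilon$ an $\R$-algebra. Operation (O3) yields $(g(z)-g(0,z_2,\ldots,z_d))/z_1$, so it gives division by a coordinate. Operation (O4) gives all implicit functions, after a linear change of variables.

\begin{thm}\label{thm:quasi}
The set of $\varepsilon\in E$ such that $\cA^\varepsilon$ is quasianalytic is comeagre.
\end{thm}

\begin{thm}\label{thm:omin}
Suppose that $\cA^\varepsilon$ is quasianalytic, and let $f$ be the restriction of $f_\varepsilon$ to $(-2,2)^2$. Then $(\R_{\an},f)$ is o-minimal, is polynomially bounded and has analytic cell decomposition.
\end{thm}

Theorems \ref{thm:pointwise}, \ref{thm:quasi} and \ref{thm:omin} are proved in the next three sections. We first deduce the Main Theorem from them.

\begin{proof}[Proof of the Main Theorem]
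(A) Extend $f$ by zero, and apply Theorem \ref{thm:pointwise} to $g((x,y),h)=f(x,y+h)$. If $f(x,\cdot)$ is $C^N$ on an open ball, then it has an expansion of order $N$, hence of every order, at each point of the ball. By Lemma \ref{lem:smooth} it is $C^\infty$ there.

For the second assertion, recall that a $C^\infty$ function on an open subset of $\R^n$ is analytic if its restriction to every affine line is analytic \cite{bochnak,siciak}. So it suffices to show that a function $\psi$ of one variable, which is definable in $\R_{\an^*}$ or $\R_\cQ$ and is $C^\infty$ near $0$, is analytic at $0$. For both classes $\Ex=[0,\infty)$. By Lemma \ref{lem:puiseux} below, without parameters, and a ramification, the germ of $\psi$ on $t\geq0$ belongs to $\cC_{1,0}$. If $P_k$ is the Taylor polynomial of order $k$, then $\psi-P_k=O(t^{k+1})$, so $\cT(\psi-P_k)$ has order at least $k+1$ by (C3). Thus $\cT(\psi)$ is the Taylor series of $\psi$.

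In the case of $\R_{\an^*}$, this series converges to $\psi$ by the definition of the class. In the case of $\R_\cQ$, the germ $\psi$ extends holomorphically to a quadratic domain of the Riemann surface of the logarithm, with asymptotic expansion $\cT(\psi)$. The exponents being integers, $\psi(e^{2\pi i}t)-\psi(t)$ has zero expansion on a smaller quadratic domain, so it vanishes \cite[Proposition 2.8]{krs}. Hence $\psi$ extends to a bounded holomorphic function on a punctured disc. In both cases $\psi$ is the sum of its Taylor series for small $t\geq0$. The same argument applies to $\psi(-t)$.

(B) The set of $\varepsilon$ with $\varepsilon_n>0$ for all $n$ is comeagre in $E$. By Theorem \ref{thm:quasi} and Baire's Theorem, it contains an $\varepsilon$ for which $\cA^\varepsilon$ is quasianalytic. Theorem \ref{thm:omin} gives the first property, and \ref{functions} gives the other two.
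\end{proof}

\begin{rem}\label{rem:sets}
Let $X\subseteq\R^m\times\R^n$ be definable in $\R_\cC$. There is $N\geq1$ such that, if the fibre $X_x$ is a $C^N$ submanifold near one of its points, then it is a $C^\infty$ submanifold near that point. Indeed, split the coordinates of $\R^n$ as $(y',y'')$. For an open box $J$, let $\psi(x,J,y')$ be the point $y''\in J$ with $(y',y'')\in X_x$ if there is exactly one, and $0$ otherwise. Near the given point, $X_x$ is the graph of a $C^N$ map $\psi(x,J,\cdot)$, for some splitting and some $J$. It remains to apply (A) to the components of the finitely many maps $\psi$, with parameters $(x,J)$. In $\R_{\an^*}$ and $\R_\cQ$ the submanifold is analytic.
\end{rem}

\section{Proof of Theorem \ref{thm:pointwise}}

In this section ``definable'' refers to $\R_\cC$, and $W\subseteq\R^e$ is a bounded open definable set. We allow $e=0$.

\begin{defn}
A function $g(w,t)$ is \emph{regular along $W$} if, for every $w_0\in W$, it is defined for $w$ near $w_0$ and small $t>0$, and agrees there with the translate of a germ in $\cC_{1,e}$ with generalised variable $t$. We write $g(w,0)$ for its extension to $t=0$, which is $\cC$-analytic on $W$. A map is regular along $W$ if its components are.
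\end{defn}

\begin{lem}\label{lem:order}
Let $W$ be connected and let $g$ be regular along $W$. Then either $g$ vanishes near $W\times\{0\}$, or $g=t^\alpha u$, where $\alpha\in\Ex$, $u$ is regular along $W$ and $u(\cdot,0)\not\equiv0$.

In particular, suppose that $g(w,t)=O(t^\beta)$ for each $w$ in a nonempty open subset of $W$. Then the same holds for each $w\in W$. If moreover $\beta\in\Ex$, then $t^{-\beta}g$ is regular along $W$.
\end{lem}

\begin{proof}
For $w_0\in W$, let $\alpha(w_0)$ be the least exponent of $t$ in the series of $g$ at $(w_0,0)$, or $\infty$ if the germ is zero. If $\alpha(w_0)<\infty$, then (C3) gives $g=t^{\alpha(w_0)}u$ near $(w_0,0)$, where the germ of $u(\cdot,0)$ is nonzero. By (C1), $u(\cdot,0)$ is $\cC$-analytic on a ball around $w_0$, so it is nonzero on a dense open subset of this ball. For $w$ in this subset, $\alpha(w_0)$ is the order of vanishing of $g(w,\cdot)$. Hence $\alpha(w_0)$ is locally constant, and therefore equal to a constant $\alpha$. Under the hypothesis of the second part we have $\alpha\geq\beta$, which gives the remaining claims.
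\end{proof}

\begin{lem}\label{lem:segments}
\emph{a)} A bounded definable map on $W$ is $\cC$-analytic on a dense open definable subset of $W$.

\noindent\emph{b)} Let $\varphi$ be a chart on $Q$, and let $z:W\to\overline Q$ and $z'\colon W\to Q$ be definable. Then
\[
(w,t)\mapsto\varphi\big(z(w)+t(z'(w)-z(w))\big)
\]
is regular along a dense open definable subset of $W$.
\end{lem}

\begin{proof}
a) Write the graph as a finite union of images of charts $(\varphi',\varphi'')$, where $\varphi'$ takes values in $W$. By Sard's Theorem, the critical values of the maps $\varphi'$ form a definable set of dimension less than $e$. Near any other point of $W$, one of the $\varphi'$ has a $\cC$-analytic section $\sigma$, by (C1) and (C4). The given map equals $\varphi''\circ\sigma$ there.

b) By a), we may assume that $z$ and $z'$ are $\cC$-analytic and that, on each component of $W$, each $z_i$ vanishes either everywhere or nowhere. Fix $w_0$. In the germ of $\varphi$ at $z(w_0)$, the generalised variables are those with $z_i(w_0)=0$. They are replaced by $tz_i'(w)$, with $z_i'(w_0)>0$. So \ref{consequences}(c) applies.
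\end{proof}

The next lemma is the analogue of Paw\l ucki's Puiseux Theorem with parameters \cite{pawlucki}.

\begin{lem}\label{lem:puiseux}
Let $g:W\times(0,1)\to\R^l$ be bounded and definable. There is a dense open definable set $W'\subseteq W$ such that, along each component of $W'$, the map $g(w,t^\alpha)$ is regular for some $\alpha\in\Ex\setminus\{0\}$.
\end{lem}

\begin{proof}
Write the graph of $g$ as a finite union of images of charts. For every $w$, the closure of the graph meets $\{(w,0)\}\times\R^l$. So we can choose, definably in $w$, one of the charts $\varphi$ and a point $z(w)\in\overline Q$ which $\varphi$ sends into this set. We may work separately on finitely many open cells whose union is dense in $W$. Thus, by Lemma \ref{lem:segments}, we may assume that $W$ is connected, that $\varphi$ does not depend on $w$ and that, for a fixed $z'\in Q$, the map
\[
(\omega,\theta,\gamma)(w,s)=\varphi\big(z(w)+s(z'-z(w))\big)
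\]
is regular along $W$. We have $\omega(w,0)=w$ and $\theta(w,0)=0$. For $s>0$ we have $\theta>0$ and $\gamma=g(\omega,\theta)$.

By Lemma \ref{lem:order}, $\theta=s^\alpha u$, with $\alpha>0$. After removing the zero set of $u(\cdot,0)$, we may assume that $u(\cdot,0)>0$. Put $v=u^{1/\alpha}$ and fix $w_0$. Consider the system
\[
\omega(\xi,t\eta)=w,\qquad\eta\,v(\xi,t\eta)=1
\]
near the point $\xi=w=w_0$, $\eta=1/v(w_0,0)$, $t=0$. By \ref{consequences}(c), it is given by germs in $\cC$ whose only generalised variable is $t$. Its Jacobian with respect to $(\xi,\eta)$ at this point is $v(w_0,0)\neq0$. By (C4), it has a solution $\xi(w,t),\eta(w,t)$ given by germs in $\cC_{1,e}$. Then $\theta(\xi,t\eta)=t^\alpha$, so $g(w,t^\alpha)=\gamma(\xi,t\eta)$. We conclude by \ref{consequences}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pointwise}]
Let $Z_k$ be the set of $p\in A$ such that $g(p,\cdot)$ has an expansion of order $k$ at $0$. These sets are definable and decreasing, and we must show that they stabilise. They do not change if we replace $g$ by $\max(-1,\min(1,g(p,h)-g(p,0)))$. So we assume that $g$ is bounded and that $g(p,0)=0$.

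We argue by induction on $d=\dim A$. The case of a finite set is trivial. After a cell decomposition and a definable bijection, we may assume that $A$ is a bounded open subset of $\R^d$. We will find finitely many open cells $U\subseteq A$, which cover $A$ up to a set of dimension less than $d$, and each of which has the following property:
\begin{equation}\label{eq:dichotomy}
\text{if }Z_k\cap U\text{ has nonempty interior for all }k,\text{ then }U\subseteq Z_k\text{ for all }k.
\end{equation}
This is enough. Indeed, if some $Z_k\cap U$ has empty interior, then the inductive hypothesis applies to it. It also applies to the part of $A$ which is not covered.

\medskip\noindent\emph{Step 1: choice of the cells.}
Apply Lemma \ref{lem:puiseux} to $g(p,tv)$, with parameters $(p,v)\in A\times B$. We obtain finitely many open cells $V$, with union dense in $A\times B$, along each of which $g(p,t^\alpha v)$ is regular for some $\alpha\in\Ex\setminus\{0\}$.

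Next, write the graph of $g$ as a finite union of images of charts $\varphi=(P,H,F)$. Thus $F=g(P,H)$ on the domain $Q$ of $\varphi$. For each chart, let
\[
S_\varphi=\{(p,z,z')\in A\times\overline Q\times Q:\ P(z)=p,\ H(z)=0\}.
\]
Decompose $S_\varphi$ into cells, and discard those whose projection to $A$ has dimension less than $d$. Each remaining cell is the image of a bounded open cell, in some space $\R^d\times\R^e$, under a definable bijection which preserves $p$. We apply Lemma \ref{lem:segments}b) on this open cell, and repeat the procedure on the subset of smaller dimension which is left over.

After finitely many steps we have finitely many open cells $W$, each with a definable map
\[
W\ni w=(p,w')\mapsto(p,z(w),z'(w))\in S_\varphi,
\]
such that $\varphi(z(w)+t(z'(w)-z(w)))$ is regular along $W$. The images of these maps cover $S_\varphi$, apart from the discarded cells.

Take a cell decomposition of $A$ compatible with the projections of all the cells $V$, all the cells $W$ and all the discarded cells. Let $U$ be one of its open cells. We replace each $V$ and each $W$ by its part over $U$, which is either empty or an open cell projecting onto $U$. At least one $V$ is nonempty, and the images of the $W$ cover the part of each $S_\varphi$ over $U$.

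We now prove \eqref{eq:dichotomy}. Suppose that the interior $O_k$ of $Z_k\cap U$ is nonempty for every $k$. For $p\in Z_k$, let $\sum_{|\beta|\leq k}c_\beta(p)h^\beta$ be the expansion of $g(p,\cdot)$ at $0$.

\medskip\noindent\emph{Step 2: the coefficients extend to $U$.}
Fix a nonempty $V$ and put $G(p,v,t)=g(p,t^\alpha v)$. We show by induction on $k$ that the formulas
\[
G_k=t^{-\alpha k}\Big(G-\sum_{j<k}b_jt^{\alpha j}\Big),\qquad b_k(p,v)=G_k(p,v,0)
\]
define functions $G_k$ which are regular along $V$. This is clear for $k=0$. Suppose that it holds up to $k$. By uniqueness of expansions,
\[
b_j(p,v)=\sum_{|\beta|=j}c_\beta(p)v^\beta\qquad\text{for }j\leq k,\ (p,v)\in V,\ p\in O_k.
\]
Hence $G-\sum_{j\leq k}b_jt^{\alpha j}=O(t^{\alpha(k+1)})$ at each point of $V$ over $O_{k+1}$. These points form a nonempty open set, so $G_{k+1}$ is regular along $V$ by Lemma \ref{lem:order}.

For $|\beta|=k$, the function $\partial_v^\beta b_k/\beta!$ is $\cC$-analytic on $V$ and equals $c_\beta(p)$ over $O_k$. Its derivatives with respect to $v$ vanish over $O_k$, hence on all of $V$. Since the fibres of $V$ over $U$ are connected, it depends only on $p$. We have thus found $\cC$-analytic functions $a_\beta$ on $U$ with $a_\beta=c_\beta$ on $O_{|\beta|}$. In particular, $a_0=0$. For $p\in U$, put
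\[
R_k(p,h)=g(p,h)-\sum_{|\beta|\leq k}a_\beta(p)h^\beta.
\]

\medskip\noindent\emph{Step 3: estimates along segments.}
For a chart $\varphi=(P,H,F)$, put
\[
\Gamma_k=F-\sum_{|\beta|\leq k}a_\beta(P)H^\beta.
\]
This function is defined near every $z\in\overline Q$ with $P(z)\in U$, and its germ at $z$ belongs to $\cC$. At points of $Q$ it equals $R_k(P,H)$.

Let $W$ be one of the cells attached to $\varphi$, and write $\zeta(w,t)=z(w)+t(z'(w)-z(w))$. The map $H\circ\zeta$ is regular along $W$ and vanishes for $t=0$. By Lemma \ref{lem:order}, there is $c>0$ such that $H(\zeta(w,t))=O(t^c)$ for every $w\in W$. We take the same $c$ for all the cells $W$. By composition in the standard variables, $\Gamma_k\circ\zeta$ is also regular along $W$.

For each $p\in O_{k+1}$ there are $C,\rho>0$ such that $|R_k(p,h)|\leq C|h|^{k+1}$ for $|h|<\rho$. By definable choice and generic continuity, the same $C$ and $\rho$ work for all $p$ in some nonempty open set $O'\subseteq O_{k+1}$. If $w$ lies over $O'$, then $P(\zeta(w,t))\in O'$ for small $t$, so $\Gamma_k(\zeta(w,t))=O(t^{c(k+1)})$. By Lemma \ref{lem:order}, this estimate holds for every $w\in W$. Therefore
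\begin{equation}\label{eq:segments}
\Gamma_k(z+t(z'-z))=O(t^{c(k+1)})\quad\text{for all }k\text{ and all }(p,z,z')\in S_\varphi\text{ with }p\in U.
\end{equation}

\medskip\noindent\emph{Step 4: estimates along arbitrary curves.}
Suppose that $R_k(p,h)$ is not $o(|h|^k)$, for some $p\in U$ and some $k$. Then there are $\delta>0$ and a definable curve $h(s)\neq0$, tending to $0$ as $s\to0^+$, with
\begin{equation}\label{eq:contrary}
|R_k(p,h(s))|\geq\delta|h(s)|^k.
\end{equation}
By definable choice, there are a chart $\varphi$ and a definable curve $\gamma(s)\in Q$ with $P(\gamma(s))=p$ and $H(\gamma(s))=h(s)$ for small $s$. Let $z\in\overline Q$ be its limit. By Lemma \ref{lem:puiseux} with $e=0$, we may reparametrise so that the components of $\gamma-z$ belong to $\cC_{1,0}$. Let $\mu>0$ be the least order of their series.

We claim that, for every $l$, all the monomials in the series of $\Gamma_l$ at $z$ have total degree at least $c(l+1)$. If the series is nonzero, its homogeneous part of least degree $\lambda$ is a finite sum of distinct monomials. It therefore takes a nonzero value $\kappa$ at some point $z'-z$ of the open set $Q-z$. By \ref{consequences}(c) and (C3), we have $\Gamma_l(z+t(z'-z))\sim\kappa t^\lambda$. Since $(p,z,z')\in S_\varphi$, the claim follows from \eqref{eq:segments}.

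Using \ref{consequences}(c) and (C3) again, we obtain
\[
R_l(p,h(s))=\Gamma_l(\gamma(s))=O(s^{\mu c(l+1)}).
\]
By polynomial boundedness, $|h(s)|$ is bounded below by a power of $s$. So $R_l(p,h(s))=O(|h(s)|^{k+1})$ for large $l$. As $R_k(p,h)-R_l(p,h)=O(|h|^{k+1})$ for $l\geq k$, this contradicts \eqref{eq:contrary}. We have proved \eqref{eq:dichotomy}.
\end{proof}

\section{Proof of Theorem \ref{thm:quasi}}

Let $E_0\subseteq E$ be the dense set of sequences with finite support. For $\varepsilon\in E_0$, all the germs in $\cA^\varepsilon$ are analytic, but their radii of convergence depend on $\varepsilon$. We need a unique continuation property on a domain which does not depend on $\varepsilon$. It is provided by the following notion, which is close to Kurdyka's arc-symmetry \cite{kurdyka}.

\begin{defn}
A continuous function $\psi$ on an open set $\Omega\subseteq\R^d$ is \emph{odd-analytic} if it is locally definable in $\R_{\an}$ and, for every germ of analytic arc $\gamma:(\R,0)\to\Omega$, there is an odd $q\geq1$ such that $\psi(\gamma(s^q))$ is analytic at $s=0$.
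\end{defn}

\begin{lem}\label{lem:odd}
\begin{enumerate}
\item Analytic functions, and the functions $\partial^\beta g_n$ with $|\beta|\leq n$, are odd-analytic.
\item Compositions of odd-analytic functions are odd-analytic.
\item Let $\psi$ be continuous. If $z_1^l\psi$ is odd-analytic for some $l$, and the restriction of $\psi$ to $\{z_1=0\}$ is odd-analytic, then $\psi$ is odd-analytic.
\item Let $G$ be odd-analytic on an open box $B'\times J$. If its zero set is the graph of a continuous function $h:B'\to J$, then $h$ is odd-analytic.
\item An odd-analytic function on an open box which vanishes near some point vanishes identically.
\end{enumerate}
\end{lem}

\begin{proof}
Local definability is clear in each case. Statements 1 and 3 hold because a continuous meromorphic germ in one variable is analytic. Statement 2 holds because a product of odd integers is odd.

For 4, let $\gamma$ be an analytic arc in $B'$. By Puiseux's Theorem, there are $q\geq1$ and an analytic germ $\eta$ with $h(\gamma(s^q))=\eta(s)$ for small $s\geq0$. Take $q$ minimal. The function $G(\gamma(s^q),\eta(s))$ vanishes for $s\geq0$ and becomes analytic after an odd ramification, so it also vanishes for small $s<0$. Hence $h(\gamma(s^q))=\eta(s)$ on both sides of $0$. If $q$ were even, $\eta$ would be an analytic function of $s^2$, contrary to minimality.

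For 5, restrict the function to a segment issuing from the given point. If the restriction vanishes on one side of a point, then it vanishes on both sides, since it is analytic after an odd ramification.
\end{proof}

For an integer $b\geq1$, let $K_{b,d}$ be the set of real power series $\sum c_\beta z^\beta$ in $d$ variables with $|c_\beta|\leq b^{|\beta|+1}$. It is compact for the topology of coefficientwise convergence. Put $K_b=\prod_d(K_{b,d})^{\N}$. A point of $K_b$ is a list of analytic germs, and any finitely many analytic germs occur in such a list if $b$ is large enough. We let $\tau=(\varepsilon,\kappa)$ range over the compact space $E\times K_b$.

\begin{defn}
A \emph{$b$-family} is a function $g(\tau,z)$, defined for all $\tau$ and for $z$ in a fixed neighbourhood of $0\in\R^d$, with the following properties.
\begin{enumerate}
\item For every $k$ there is an open box $B_k\ni0$, independent of $\tau$, on which the derivatives $\partial_z^\beta g$ with $|\beta|\leq k$ exist and are continuous in $(\tau,z)$.
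\item If $\varepsilon\in E_0$, then these derivatives are odd-analytic functions of $z\in B_k$, and $g(\tau,\cdot)$ is analytic at $0$.
\end{enumerate}
\end{defn}

Each entry of $\kappa$ is a $b$-family. So is $f_\varepsilon$, by \ref{functions} and Lemma \ref{lem:odd}: we take for $B_k$ a box which contains no $p_n$ with $n<k$.

\begin{lem}\label{lem:families}
The operations \emph{(O1)--(O4)}, applied for each $\tau$, transform $b$-families into $b$-families.
\end{lem}

\begin{proof}
All four operations preserve analyticity at $0$, and the case of (O2) is clear.

For (O1), compactness shows that $\varphi(\tau,z)-\varphi(\tau,0)\to0$ as $z\to0$, uniformly in $\tau$. We conclude by the chain rule and Lemma \ref{lem:odd}(2).

Let $\psi$ be obtained from $g$ by (O3). Continuity of its derivatives follows by differentiating under the integral sign. The function $z_1^{|\beta|+1}\partial^\beta\psi$ is a polynomial in $z_1$ and in derivatives of $g$, evaluated at $z$ and at $(0,z_2,\ldots,z_d)$. On $\{z_1=0\}$ we have $\partial^\beta\psi=\partial^\beta\partial_1g/(\beta_1+1)$. So Lemma \ref{lem:odd}(3) applies.

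For (O4), put $\tilde g=g-j^1g$. By compactness, there is a cube $[-r,r]^d$ on which $|\partial_i\tilde g|\leq1/(2d)$ for all $i$ and all $\tau$. Then $\tilde g(\tau,z',\cdot)$ is a contraction of $[-r,r]$ into $[-r/2,r/2]$, uniformly in $(\tau,z')$. Its fixed point $h(\tau,z')$ is therefore continuous. If $\varepsilon\in E_0$, it is odd-analytic by Lemma \ref{lem:odd}(4). For each $k$, on a smaller box independent of $\tau$, the derivatives of $h$ of order at most $k$ are polynomials in the derivatives of $\tilde g$ and in $(1-\partial_d\tilde g)^{-1}$, evaluated at $(z',h)$. They thus have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quasi}]
Start from $f_\varepsilon$ and the entries of $\kappa$, and apply the operations finitely many times in all possible ways, fixing a domain at each step. By Lemma \ref{lem:families}, this produces a countable set $\mathcal F_b$ of $b$-families. The construction of a germ in $\cA^\varepsilon$ involves finitely many analytic germs. Hence every germ in $\cA^\varepsilon$ is the germ of $g(\varepsilon,\kappa,\cdot)$ for some $b$, some $g\in\mathcal F_b$ and some $\kappa\in K_b$.

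For $g\in\mathcal F_b$, fix a compact neighbourhood $L\subseteq B_0$ of $0$. For $j\geq1$, consider the set of $\tau$ such that
\[
\partial_z^\beta g(\tau,0)=0\ \text{ for all }\beta,\qquad\text{and}\qquad\max_{z\in L}|g(\tau,z)|\geq1/j.
\]
It is closed in $E\times K_b$, so its projection $D_{b,g,j}$ to $E$ is compact.

This projection does not meet $E_0$. Indeed, if $\varepsilon\in E_0$, then $g(\tau,\cdot)$ is analytic at $0$. If its Taylor series is zero, it vanishes near $0$, hence on all of $B_0$ by Lemma \ref{lem:odd}(5).

Since $E_0$ is dense, each $D_{b,g,j}$ is nowhere dense. There are countably many of these sets, and $\cA^\varepsilon$ is quasianalytic for every $\varepsilon$ outside their union.
\end{proof}

\section{Proof of Theorem \ref{thm:omin}}

Fix $\varepsilon$ such that $\cA=\cA^\varepsilon$ is quasianalytic. From now on ``definable'' refers to $(\R_{\an},f)$. The operations (O1)--(O4) preserve definability, so every germ in $\cA$ has a definable representative.

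\begin{defn}
A \emph{$\Lambda$-set} is a bounded set $X\subseteq\R^n$ which, near each point $a\in\R^n$, is a finite Boolean combination of sets $\{z:g(z-a)>0\}$ with $g\in\cA_n$. A \emph{sub-$\Lambda$-set} is the image of a $\Lambda$-set $X$ under a coordinate projection. It is \emph{simple} if $X$ can be chosen so that the projection is injective on $X$. A map is simple if its graph is simple.
\end{defn}

This is a variant of the notion of simple set in \cite{guenet1}. The $\Lambda$-sets are definable, by compactness of their closures. They include the bounded semianalytic sets, and are closed under finite unions, intersections and products, and under invertible affine maps.

Simple sets are closed under finite intersections, products and disjoint unions, and under projections which are injective on them. It follows that compositions of simple maps are simple. It also follows that, given finitely many simple functions with a common domain, every set defined by polynomial sign conditions on their values is simple, and so is every bounded function obtained from their values by a semialgebraic rule.

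Part a) of the next lemma follows \cite{guenet1}. Part b) will give analytic cell decomposition.

\begin{lem}\label{lem:representatives}
Let $g\in\cA_d$ and $k\geq1$. On every sufficiently small closed box $B$ centred at $0$, the function $g$ is $C^k$ and has the following properties.
\begin{enumerate}
\item[a)] Its derivatives of order at most $k$ are simple.
\item[b)] There are finitely many definable analytic functions $G_i$, with open domains, such that at each point of $B$ some $G_i$ is defined and has the same $k$-jet as $g$.
\end{enumerate}
\end{lem}

\begin{proof}
We argue by induction on the construction of $g$, for all $k$ at once. The case of an analytic germ is clear.

Let $g=f$, and let $B$ contain no $p_n$ with $n<k$. Near a point of $B$ other than $0$, each $\partial^\beta f$ with $|\beta|\leq k$ is the sum of an analytic function and a semialgebraic one, so its graph is semianalytic there. Its germ at $0$ belongs to $\cA$. So its graph over $B$ is a $\Lambda$-set. For b), take $G_1=f$ on $\{y\neq0\}$, and $G_2=\sum_{n<k}\varepsilon_ng_n$ near $B$. By \ref{functions}, $f$ and $G_2$ have the same $k$-jets along the $x$-axis.

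Both properties are preserved by (O2), and by (O1) thanks to the chain rule. Property a) is preserved by (O3) and (O4), by the formulas in the proof of Lemma \ref{lem:families}; for (O4), note that the graph of $h$ is the zero set of a simple function.

We check b) for (O3). Write $z=(z_1,\hat z)$, and let the $G_i$ match the $(k+1)$-jets of $g$. Outside $\{z_1=0\}$, we use the functions $(G_i(z)-G_j(0,\hat z))/z_1$. On $\{z_1=0\}$, we use those with $i=j$, which extend analytically across this hyperplane.

Finally, we check b) for (O4). Let the $G_i$ match the $k$-jets of $G=z_d-(g-j^1g)$. Let $H_i(z')$ be the zero of $G_i(z',\cdot)$ nearest to $h(z')$. We take as its domain the set of points near which this zero exists, is unique, has multiplicity one and depends continuously on $z'$. This domain is open, and $H_i$ is definable and analytic. Suppose that $G_i$ and $G$ have the same $k$-jet at $(z',h(z'))$. By the Implicit Function Theorem and the continuity of $h$, the point $z'$ is in the domain of $H_i$, and $H_i$ and $h$ have the same $k$-jet there.
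\end{proof}

The argument for $g=f$ also shows that the graph of $f$ is a $\Lambda$-set. Hence the expansion of the real field by all $\Lambda$-sets has the same definable sets as $(\R_{\an},f)$.

We use two known results. The first is the Theorem of the Complement of \cite[2.7--2.9]{ds98}, in the form for $C^1$ manifolds used in \cite{lgr,guenet1}.

\begin{thm}\label{thm:complement}
Suppose that every sub-$\Lambda$-set in $\R^m$ is a finite union of projections of connected $C^1$ manifolds $Y\subseteq\R^{m+q}$ which are sub-$\Lambda$-sets and satisfy the following conditions:
\begin{enumerate}
\item $\overline Y\setminus Y$ is contained in a closed sub-$\Lambda$-set which is a countable union of $C^1$ manifolds of dimension less than $\dim Y$;
\item the projection onto some $\dim Y$ of the first $m$ coordinates is an immersion on $Y$.
\end{enumerate}
Then the expansion of the real field by all $\Lambda$-sets is o-minimal, and its bounded definable sets are the sub-$\Lambda$-sets.
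\end{thm}

The second is monomialisation, which we state pointwise. Let $\R^*$ be a sufficiently saturated elementary extension of $\R$, in the language with a symbol for every relation. A germ in $\cA_d$ can be evaluated at the infinitesimal points of $(\R^*)^d$. By saturation, if $X^*$ is covered by the extensions of some subsets of $\R^d$, then $X$ is covered by finitely many of them.

An \emph{elementary transformation} is either a linear automorphism, or a map which changes a single coordinate in one of the following ways:
\[
z_i\mapsto z_j(\lambda+z_i),\qquad z_i\mapsto\pm z_i^q,\qquad z_d\mapsto z_d+h(z').
\]
Here $j\neq i$, $\lambda\in\R$, $q\geq1$ is an integer, and $h\in\cA_{d-1}$ satisfies $h(0)=0$.

\begin{thm}\label{thm:monomialisation}
Let $g\in\cA_d$ be nonzero and let $b$ be infinitesimal. There are elementary transformations $\nu_1,\ldots,\nu_s$ and an infinitesimal $b'$ such that $\rho=\nu_1\circ\dots\circ\nu_s$ satisfies $\rho(b')=b$ and $g\circ\rho=z^\beta u$, with $u\in\cA_d$ and $u(0)\neq0$.
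\end{thm}

This is the algorithm of \cite[Theorem 2.5]{rsw}, in which at each step we choose a chart containing the given point. It uses only quasianalyticity and the closure properties of the germs. See \cite{servi} for a version whose hypotheses are stated in these terms, and \cite{lgr,guenet1} for its use with weakly smooth germs.

In particular, \emph{the zero set of a nonzero germ in $\cA_d$ has measure zero near $0$}. Indeed, every infinitesimal zero lies in the image of a coordinate hyperplane under some $C^1$ map $\rho$. By saturation, finitely many such images cover the zero set near $0$.

\medskip

Write $Q_r=(0,r)^d$. Given $X\subseteq\R^n$ and $z\in X^*$, a \emph{presentation of $z$ in $X$} of dimension $d$ is a pair $(\varphi,b)$, where $\varphi\in(\cA_d)^n$ and $b$ is infinitesimal with positive coordinates, such that $\varphi(b)=z$ and $\varphi(Q_r)\subseteq X$ for small $r$. It is \emph{immersive} if $D\varphi(b)$ is injective.

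\begin{lem}\label{lem:Lambda}
If $X$ is a $\Lambda$-set, then every $z\in X^*$ has an immersive presentation in $X$.
\end{lem}

\begin{proof}
Consider the pairs $(\varphi,b)$, with $\varphi\in(\cA_d)^n$ and $b$ infinitesimal, such that $\varphi(b)=z$ and $D\varphi(b)$ is injective. Since $X$ is bounded, the translation by the standard part $a$ of $z$ gives such a pair. Take $d$ minimal. Then no coordinate of $b$ is zero, for otherwise we could restrict $\varphi$ to a hyperplane. Consequently, if $\nu$ is an elementary transformation and $b'$ is infinitesimal with $\nu(b')=b$, then $D\nu(b')$ is invertible. So $(\varphi\circ\nu,b')$ is again a minimal pair.

Near $a$, the set $X$ is described by the signs of finitely many germs $\psi_i(\cdot-a)$. Apply Theorem \ref{thm:monomialisation} to the product of those germs $\psi_i\circ(\varphi-a)$ which are nonzero, and then change the signs of some coordinates. We obtain a minimal pair in which the coordinates of $b$ are positive and this product has no zeros on $Q_r$, for small $r$. Each $\psi_i\circ(\varphi-a)$ now has constant sign on $Q_r$, equal to its sign at $b$. Hence $\varphi(Q_r)\subseteq X$.
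\end{proof}

The next lemma is proved by fibre cutting.

\begin{lem}\label{lem:cutting}
If $X$ is a sub-$\Lambda$-set, then every $z\in X^*$ has an immersive presentation in $X$.
\end{lem}

\begin{proof}
By projecting, Lemma \ref{lem:Lambda} gives a presentation of $z$ in $X$. Let $(\varphi,b)$ be one of minimal dimension $d$. Choose $r$ so small that $\varphi(Q_r)\subseteq X$, that Lemma \ref{lem:representatives} applies to $\varphi$ on $[-r,r]^d$ with $k=2$, and that each minor of $D\varphi$ vanishes on this cube either identically or on a set of measure zero.

We claim that $z\notin\varphi(S)^*$ for every simple set $S\subseteq Q_r$ of measure zero. Suppose otherwise. The graph of $\varphi$ over $S$ is the injective projection of a $\Lambda$-set $X'$, and $z$ lifts to a point of $(X')^*$. Let $(\psi,b')$ be an immersive presentation of this point in $X'$, of dimension $d'$. By transfer, $D\psi$ is injective at some real point of each small box $(0,r')^{d'}$. So $\psi$ maps a nonempty open subset of $\R^{d'}$ injectively into $X'$. The projection $X'\to S$ is injective and $S$ has empty interior, so $d'<d$ by invariance of domain. But the components of $\psi$ which correspond to $z$ give a presentation of $z$ in $X$. This contradicts minimality and proves the claim.

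Suppose now that $D\varphi(b)$ has rank $e<d$. The minors of size $e+1$ vanish at $b$. By the claim, they vanish identically on $Q_r$. Let $\Delta$ be a minor of size $e$ with $\Delta(b)\neq0$, where $\Delta=1$ if $e=0$. Then $\varphi$ has constant rank $e$ on $M=\{\zeta\in Q_r:\Delta(\zeta)\neq0\}$. Put $\omega=\Delta^2\prod_i\zeta_i(r-\zeta_i)$ and, for $\lambda\in\R^d$, let
\[
S_\lambda=\{\zeta\in M:\ \nabla\omega(\zeta)+\omega(\zeta)\lambda\ \text{ is orthogonal to }\ker D\varphi(\zeta)\}.
\]
This set is simple, since it is defined by polynomial sign conditions on $\zeta$ and on the derivatives of $\varphi$ of order at most $2$.

On each fibre of $\varphi|_{\overline{Q_r}}$ which meets $M$, the function $\omega(\zeta)\exp(\lambda\cdot\zeta)$ attains a positive maximum. It does so at a point of $M$, which must belong to $S_\lambda$. Hence $\varphi(S_\lambda)=\varphi(M)$, and so $z\in\varphi(S_\lambda)^*$. On the other hand, for a fixed $\zeta\in M$, the $\lambda$ with $\zeta\in S_\lambda$ form an affine subspace of dimension $e<d$. By Fubini's Theorem, $S_\lambda$ has measure zero for some $\lambda$. This contradicts the claim.
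\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:omin}]
\emph{O-minimality.} Let $X\subseteq\R^m$ be a sub-$\Lambda$-set. By Lemma \ref{lem:cutting} and saturation, $X$ is a finite union of sets
\begin{equation}\label{eq:pieces}
\varphi(M),\qquad M=\{\zeta\in Q_r:\Delta(\zeta)\neq0\},
\end{equation}
where $\varphi\in(\cA_d)^m$, $\varphi(Q_r)\subseteq X$ and $\Delta$ is a nonzero minor of $D\varphi$ of size $d$. Here $r$ can be prescribed in advance for each $\varphi$. We take it so small that Lemma \ref{lem:representatives} applies on $[-r,r]^d$ with $k=2$, and that the zero set of $\Delta$ in this cube has measure zero.

Two facts follow for all sub-$\Lambda$-sets. First, they are countable unions of $C^1$ manifolds, because $\varphi$ is an immersion on $M$. Second, they are finite unions of connected sub-$\Lambda$-sets $\varphi(Q_r)$. Hence they have finitely many components, which are again sub-$\Lambda$-sets.

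Let $M'$ be a component of one of the simple open sets $M$ in \eqref{eq:pieces}, and put
\[
Y=\{(\varphi(\zeta),\zeta):\zeta\in M'\}.
\]
This is a sub-$\Lambda$-set and a connected $C^1$ manifold of dimension $d$. It satisfies the second condition of Theorem \ref{thm:complement}, because $\Delta$ has no zeros on $M'$. The set $\overline Y\setminus Y$ is contained in the graph of $\varphi$ over $\overline{Q_r}\setminus M$. Now $\overline{Q_r}\setminus M$ is compact, simple and of measure zero, so it is a countable union of $C^1$ manifolds of dimension less than $d$. The graph of $\varphi$ over it therefore has the properties required by the first condition. By Theorem \ref{thm:complement}, the structure is o-minimal, and every bounded definable set is a finite union of sets \eqref{eq:pieces}.

\medskip\noindent\emph{Polynomial boundedness.}
Let $\psi:(0,1)\to(0,1)$ be definable, and let $s>0$ be infinitesimal. The point $(s,\psi(s))$ has an immersive presentation $(\varphi,b)$ in the graph of $\psi$, necessarily of dimension $1$. By quasianalyticity, $\varphi_1(t)\sim c_1t^i$ and $\varphi_2(t)\sim c_2t^j$ as $t\to0^+$, with $c_1,c_2>0$, $i\geq1$ and $j\geq0$. Hence $\psi(t)\sim ct^{j/i}$ for some $c>0$. So the structure is polynomially bounded.

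\medskip\noindent\emph{Analytic cell decomposition.}
By the usual induction (as in \cite[Chapter 7, (3.2)]{dries}), it suffices to show that every definable function $\psi$ on an open set $U\subseteq\R^n$ is analytic on a dense open definable subset. After composing with semialgebraic analytic diffeomorphisms, we may assume that $U$ and $\psi$ are bounded. Write the graph of $\psi$ as a finite union of sets \eqref{eq:pieces}, with $\varphi=(\varphi',\varphi_{n+1})$. In each of them $d\leq n$.

By Lemma \ref{lem:representatives}b), $Q_r$ is a finite union of definable sets on each of which $\varphi$ agrees with an analytic map. By o-minimality, $\varphi$ is analytic outside a closed definable set of dimension less than $d$. Remove from $U$ the images under $\varphi'$ of these exceptional sets, together with the images of the points where $D\varphi'$ has rank less than $n$. We have removed a definable set of dimension less than $n$. Near each remaining point we have $\psi=\varphi_{n+1}\circ(\varphi')^{-1}$, where $\varphi$ is analytic and $\varphi'$ is a local diffeomorphism. So $\psi$ is analytic there.
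\end{proof}

\begin{rem}
The Tamm property can fail in a polynomially bounded o-minimal expansion of the real field by a single analytic function on $\R^2$. Let $f$ be as in the proof of part (B), and let $F$ be its composition with a semialgebraic analytic diffeomorphism from $\R^2$ onto $(-2,2)\times(0,2)$. Then $F$ is analytic. The structure $(\R,+,\cdot,F)$ is a reduct of $(\R_{\an},f)$, and by continuity it defines the function $f(x,y^2)$ on $(-2,2)\times(-1,1)$. This function is $C^n$ near $p_n$. It is not $C^\infty$ there, since $X^2+Y^4$ does not divide $Y^{2n+6}$ in $\R[[X,Y]]$.
\end{rem}

\end{document}
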